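\documentclass[11pt,a4paper,notitlepage,abstract]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Outer arcs of negative action and contact forms in the circular restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nicholls proved that the spatial circular restricted three-body problem admits no compatible contact form for energies in~$[-\sqrt{2},0)$ and small mass ratios.
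For the regularised planar problem he excluded a half-line of de Rham classes.
We give a short and elementary proof of his theorem which needs neither periodic orbits nor perturbation theory.
It uses orbit segments that leave a fixed large circle and fall back onto it.
Their action tends to~$-\infty$ while their endpoints stay in a compact set.
The same proof covers every mass ratio and every energy between the highest critical value and zero, and in the planar case it excludes all de Rham classes.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec introduction}

A contact form on an energy level of the restricted three-body problem makes the tools of Reeb dynamics available there.
Albers, Frauenfelder, van Koert and Paternain found such forms in~\cite{AFKP} on the bounded components of the regularised planar problem, for energies below and slightly above the first critical value.
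Cho, Jung and Kim treated the spatial problem in~\cite{CJK}.
For small mass ratios, Liu and Salom\~ao recently reached energies slightly above the second critical value in~\cite{LiuSalomao}, on a compact region of the planar level.

In the opposite direction, Nicholls showed in~\cite{Nicholls} that the spatial problem has no compatible contact form if the energy lies in~$[-\sqrt{2},0)$ and the mass ratio is small.
In the planar case he ruled out a range of de Rham classes that grows as the mass ratio shrinks.
His numerical results led him to expect that the contact property fails for all mass ratios and all energies between the highest critical value and zero.
The purpose of this note is to give a simple proof of his theorem, which also confirms this expectation:

\begin{theorem}
For every mass ratio, the spatial restricted three-body problem has no compatible contact form at any energy strictly between the highest critical value and zero.
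\end{theorem}

\begin{theorem}
The same holds for the Moser-regularised planar problem, in every de Rham class.
\end{theorem}

The precise formulation is theorem~\ref{thm main}, and the statement from~\cite{Nicholls} is recovered in corollary~\ref{cor Nicholls}.
To fix notation, let~$\mu \in (0,1)$ and place the masses $m_1 = 1-\mu$ and $m_2=\mu$ at $M_1 = (-\mu,0,0)$ and $M_2 = (1-\mu,0,0)$.
On $T^*(\RR^3 \setminus \{M_1,M_2\})$, with Liouville form $\lambda = p \diff q$ and $\omega = \diff \lambda$, the Hamiltonian in rotating coordinates is
\begin{align} \label{eq Hamiltonian}
	H = \frac{\abs{p}^2}{2} - L - U,
	\qquad
	L = q_1 p_2 - q_2 p_1,
	\qquad
	U = \frac{m_1}{\abs{q-M_1}} + \frac{m_2}{\abs{q-M_2}}.
\end{align}
Its vector field~$X$ is given by $\dot q = \partial_p H$ and $\dot p = -\partial_q H$.
The highest critical value is attained at the triangular Lagrange points and equals
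\begin{align*}
	c_\mu := -\frac{3}{2} + \frac{\mu(1-\mu)}{2}.
\end{align*}
We write $\Sigma^{\mathrm{sp}} = H^{-1}(c)$ for the spatial energy level.
The planar level is the invariant submanifold $\Sigma = \Sigma^{\mathrm{sp}} \cap \{q_3=p_3=0\}$, and $\overline{\Sigma} \supset \Sigma$ is its Moser regularisation, to which~$\omega$ extends.
As in~\cite{Nicholls}, a contact form~$\alpha$ on $\Sigma^{\mathrm{sp}}$ or~$\overline{\Sigma}$ is called \emph{compatible} if it is a primitive of~$\omega$ whose Reeb flow is a positive reparametrisation of the Hamiltonian flow.
Away from collisions this means
\begin{align*}
	\diff \alpha = \omega
	\qquad \text{and} \qquad
	\alpha(X) > 0.
\end{align*}
The \emph{action} of an orbit segment~$\gamma$ is $\mathcal{A}(\gamma) = \int_\gamma \lambda$.

The usual obstruction to such a form is a null-homologous periodic orbit, or invariant measure, of negative action; see~\cite{McDuff} and~\cite{CMP}.
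Accordingly, the proof in~\cite{Nicholls} constructs periodic orbits.
It starts from long Keplerian arcs that begin and end in collision with~$M_2$, and finds their duration and action by Lambert's theorem and the Levi-Civita map.
It then proves that they are nondegenerate and continues them to~$\mu>0$ by the shadowing theorem of Bolotin and MacKay~\cite{BolotinMacKay}.

Our observation is that the orbits do not have to close up.
If $\alpha = \lambda + \diff g$ on some region and $\gamma$ is an orbit segment in this region with both endpoints in a compact subset~$K$, then
\begin{align*}
	0 < \int_\gamma \alpha \leq \mathcal{A}(\gamma) + 2 \max_K \abs{g}.
\end{align*}
So it suffices to find such segments with action unbounded below.
They exist far away from both primaries, where the mass ratio plays no role.

In section~\ref{sec hypersurfaces} we determine the possible classes of~$\alpha - \lambda$.
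The generator~$\beta_0$ appearing there was found in~\cite[lemma~2.1]{Nicholls} with the theorem of Seifert--van Kampen; we obtain what we need by integrating over two small loops.
Section~\ref{sec arcs} constructs the segments and section~\ref{sec action} estimates their action.
Almost parabolic motions of this kind are classical, see~\cite{McGehee} and~\cite{LlibreSimo}, and long excursions are also the source of negative action in~\cite{Nicholls}.
Section~\ref{sec proof} concludes the proof.
Apart from the definition of the regularisation, nothing from the cited works is used.

\section{Energy hypersurfaces} \label{sec hypersurfaces}

From now on we fix $\mu \in (0,1)$ and $c \in (c_\mu,0)$.
In particular, $-3/2<c<0$.
In terms of the velocity $\dot q = (p_1+q_2,\, p_2-q_1,\, p_3)$, the equation $H=c$ reads
\begin{align} \label{eq Jacobi}
	\frac{\abs{\dot q}^2}{2} = W(q) := c + U(q) + \frac{q_1^2+q_2^2}{2}.
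\end{align}
We identify the plane $q_3=0$ with~$\CC$, so that $\dot q = p - iq$ on~$\Sigma$.
In this plane the distances $r_j = \abs{q-M_j}$ satisfy $m_1 r_1^2 + m_2 r_2^2 = \abs{q}^2 + \mu(1-\mu)$.
Since $1/x + x^2/2 \geq 3/2$ for all $x>0$, we get
\begin{align} \label{eq W positive}
	W = c - \frac{\mu(1-\mu)}{2} + \sum_{j=1}^2 m_j \left( \frac{1}{r_j} + \frac{r_j^2}{2} \right) \geq c - c_\mu > 0
	\qquad \text{on } \CC \setminus \{M_1,M_2\}.
\end{align}
Hence $\Sigma \cong (\CC \setminus \{M_1,M_2\}) \times S^1$, and $H^1_{\mathrm{dR}}(\Sigma)$ is spanned by the differentials of the angles
\begin{align*}
	\vartheta = \arg(p-iq),
	\qquad
	\varphi_1 = \arg(q-M_1),
	\qquad
	\varphi_2 = \arg(q-M_2).
\end{align*}
We set $\beta_0 := 2 \diff \vartheta - \diff \varphi_1 - \diff \varphi_2$.

The regularisation of~\cite{Moser} at~$M_j$ regards~$p$ as a point of the sphere $\CC \cup \{\infty\}$ and $q-M_j$ as a covector at this point.
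Near $p = \infty$ the cotangent bundle of the sphere has the coordinates $(\xi,\eta) \in \CC^2$ given by
\begin{align*}
	p = 1/\bar{\xi},
	\qquad
	q = M_j + \xi^2 \eta,
\end{align*}
for which $\langle q - M_j, \diff p \rangle = -\operatorname{Re}(\eta \diff \xi)$.
Let $M_k$ be the other primary.
After multiplication by $\abs{q-M_j}$, the equation $H=c$ becomes
\begin{align} \label{eq Moser}
	\abs{\eta} \left( \frac{1}{2} - \operatorname{Im}(\bar{q}\, \xi) - \abs{\xi}^2 \Big( c + \frac{m_k}{\abs{q-M_k}} \Big) \right) = m_j.
\end{align}
It defines a smooth hypersurface also across $\xi = 0$, and $\overline{\Sigma}$ is obtained from~$\Sigma$ by adding the circle $\{\xi=0,\ \abs{\eta} = 2m_j\}$ for each primary.

\begin{lemma} \label{lemma planar}
Let $\alpha$ be a 1-form on~$\overline{\Sigma}$ with $\diff \alpha = \omega$.
Then $\alpha = \lambda + \kappa \beta_0 + \diff f$ on~$\Sigma$ for some $\kappa \in \RR$ and $f \in C^\infty(\Sigma)$.
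\end{lemma}

\begin{proof}
The form $\alpha - \lambda$ is closed on~$\Sigma$, so we can write
\begin{align*}
	\alpha - \lambda = 2\kappa \diff \vartheta + b_1 \diff \varphi_1 + b_2 \diff \varphi_2 + \diff f
\end{align*}
with real constants $\kappa$, $b_1$ and~$b_2$.
By the implicit function theorem, \eqref{eq Moser} has a smooth real solution $\eta(\xi)>0$ for small~$\xi$, with $\eta(0) = 2m_j$.
Its graph is a smooth disc in~$\overline{\Sigma}$.
The circle $\abs{\xi} = \varepsilon$ in this disc is the loop~$\ell_\varepsilon$ in~$\Sigma$ given by
\begin{align*}
	p = \varepsilon^{-1} e^{is},
	\qquad
	q = M_j + \varepsilon^2 e^{2is}\, \eta(\varepsilon e^{is}),
	\qquad
	s \in [0,2\pi].
\end{align*}
For small~$\varepsilon$, the angle~$\vartheta$ makes one turn along~$\ell_\varepsilon$, the angle~$\varphi_j$ makes two, and $\varphi_k$ makes none.
Therefore
\begin{align*}
	\int_{\ell_\varepsilon} (\alpha - \lambda) = 4\pi(\kappa + b_j).
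\end{align*}
Now let $\varepsilon \to 0$.
The integral of~$\alpha$ tends to zero because $\alpha$ is smooth on the disc.
So does the integral of~$\lambda$, because $\abs{p} = \varepsilon^{-1}$ and $\abs{\diff q/\diff s} = O(\varepsilon^2)$.
Thus $b_1 = b_2 = -\kappa$.
\end{proof}

In the spatial case the same conclusion holds with $\kappa=0$, and no regularisation is needed.

\begin{lemma} \label{lemma spatial}
Let $\alpha$ be a 1-form on~$\Sigma^{\mathrm{sp}}$ with $\diff \alpha = \omega$.
Then its restriction to~$\Sigma$ equals $\lambda + \diff f$ for some $f \in C^\infty(\Sigma)$.
\end{lemma}

\begin{proof}
Let $B = \{ q \in \RR^3 \setminus \{M_1,M_2\} \mid W(q)>0 \}$.
The set $B \cup \{M_1,M_2\}$ is open and contains the plane $q_3=0$ by~\eqref{eq W positive}.
As $W$ increases when $\abs{q_3}$ decreases, this set deformation retracts onto the plane by scaling~$q_3$.
Removing two points from a 3-manifold does not change its fundamental group, so $B$ is simply connected.
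By~\eqref{eq Jacobi}, the part of $\Sigma^{\mathrm{sp}}$ over~$B$ is diffeomorphic to $B \times S^2$.
The closed form $\alpha - \lambda$ is therefore exact on this part, which contains~$\Sigma$.
\end{proof}

\section{Outer arcs} \label{sec arcs}

All orbits that we use lie in the following part of the planar level:
\begin{align*}
	N := \{ (q,p) \in \Sigma \mid \abs{q} \geq R,\ \abs{p} \leq 1 \},
	\qquad \text{where }
	R := \max \{ 10,\ 8/\abs{c} \}.
\end{align*}
In polar coordinates with radius $r = \abs{q}$ we have $H = \frac{1}{2}(p_r^2 + L^2/r^2) - L - U$.
Hence $\dot r = p_r$ and
\begin{align} \label{eq radial}
	\abs{p}^2 = \dot r^2 + \frac{L^2}{r^2},
	\qquad
	\ddot r = \frac{L^2}{r^3} + \partial_r U.
\end{align}
The primaries lie in the unit disc and have total mass one.
For $r \geq 10$ this gives
\begin{align} \label{eq potential}
	0 < U \leq \frac{1}{r-1} < \frac{3}{2r}
	\qquad \text{and} \qquad
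	\frac{1}{2r^2} < \frac{r-1}{(r+1)^3} \leq -\partial_r U \leq \frac{1}{(r-1)^2} < \frac{2}{r^2}.
\end{align}
On~$N$ the energy relation $L = \abs{p}^2/2 - U - c$ shows that $\abs{L} \leq 2$, so $L^2/r^3 < 1/(2r^2)$.
Together with~\eqref{eq radial} and~\eqref{eq potential} we obtain
\begin{align} \label{eq concave}
	-\frac{2}{r^2} < \ddot r < 0
	\qquad \text{on } N.
\end{align}

\begin{lemma} \label{lemma arcs}
For every $a>R$ there is an orbit segment $\gamma_a \colon [t_-,t_+] \to N$ which begins and ends at radius~$R$, reaches radius~$a$, and satisfies $\abs{p}^2 \leq 5/r$ throughout.
\end{lemma}

We call these segments \emph{outer arcs}.

\begin{proof}
At the point $(q,p) = (a,iy)$ the energy is $y^2/2 - ay - U(a)$.
This is greater than~$c$ for $y=0$, since $U(a) < 3/(2R) < \abs{c}$, and it is less than~$c$ for $y=1$.
So it equals~$c$ for some $y \in (0,1)$.
Let $\gamma_a$ be the solution through this point at time zero.
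It has $r(0)=a$ and $\dot r(0) = 0$.

Let $(t_-,t_+)$ be the largest interval around zero on which $\gamma_a$ exists and satisfies $r>R$ and $\abs{p}<1$.
By~\eqref{eq concave}, the radius is strictly concave on this interval, with its maximum at time zero.
As it is also bounded below, the interval is bounded.
The solution stays in the compact set $N \cap \{r \leq a\}$, so it extends beyond~$t_\pm$.
Again by~\eqref{eq concave}, the derivative
\begin{align*}
	\frac{\diff}{\diff t} \left( \dot r^2 - \frac{4}{r} \right) = 2 \dot r \left( \ddot r + \frac{2}{r^2} \right)
\end{align*}
has the sign of~$\dot r$.
Thus $\dot r^2 - 4/r$ is largest at time zero, where it is negative.
It follows that
\begin{align*}
	\abs{p}^2 = \dot r^2 + \frac{L^2}{r^2} \leq \frac{4}{r} + \frac{4}{r^2} \leq \frac{5}{r} \leq \frac{1}{2}
	\qquad \text{on } [t_-,t_+].
\end{align*}
In particular $\abs{p}<1$ still holds at~$t_\pm$, and maximality of the interval forces $r(t_\pm)=R$.
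\end{proof}

\section{Action of outer arcs} \label{sec action}

By~\eqref{eq Hamiltonian}, the integrand of the action on the level $H=c$ is
\begin{align} \label{eq integrand}
	\lambda(X) = \langle p, \partial_p H \rangle = \abs{p}^2 - L = c + \frac{\abs{p}^2}{2} + U.
\end{align}

\begin{lemma} \label{lemma action}
The outer arcs satisfy $\mathcal{A}(\gamma_a) \leq c\,(a-R)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma arcs}, the bound~\eqref{eq potential} and $r \geq R \geq 8/\abs{c}$ give
\begin{align*}
	\lambda(X) \leq c + \frac{5}{2r} + \frac{3}{2r} \leq \frac{c}{2} < 0
\end{align*}
along~$\gamma_a$.
The radius moves from~$R$ to~$a$ and back with $\abs{\dot r} \leq \abs{p} \leq 1$, so the duration of~$\gamma_a$ is at least $2(a-R)$.
\end{proof}

\section{Proof of main theorem} \label{sec proof}

It remains to check that the form~$\beta_0$ cannot make up for this negative action.

\begin{lemma} \label{lemma exact}
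The form $\beta_0$ is exact on a neighbourhood of~$N$ in~$\Sigma$.
\end{lemma}

\begin{proof}
Write $p - iq = -iq\,(1+ip/q)$ and $q - M_j = q\,(1-M_j/q)$.
The contributions of $\diff \arg q$ to~$\beta_0$ cancel, and near~$N$ the three factors in brackets have positive real part.
With $\Arg$ denoting the principal argument, a smooth primitive of~$\beta_0$ is therefore
\begin{equation*}
	h := 2 \Arg (1+ip/q) - \Arg (1-M_1/q) - \Arg (1-M_2/q). \qedhere
\end{equation*}
\end{proof}

\begin{theorem} \label{thm main}
Let $\mu \in (0,1)$ and $c_\mu < c < 0$.
Then neither the regularised planar level~$\overline{\Sigma}$ nor the spatial level~$\Sigma^{\mathrm{sp}}$ admits a compatible contact form.
\end{theorem}

\begin{proof}
Suppose that $\alpha$ is a compatible contact form on one of the two, and restrict it to~$\Sigma$.
Since $X$ is tangent to~$\Sigma$, the restriction still satisfies $\alpha(X)>0$.
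By lemma~\ref{lemma planar} or lemma~\ref{lemma spatial} it equals $\lambda + \kappa \beta_0 + \diff f$.
By lemma~\ref{lemma exact} we then have $\alpha = \lambda + \diff g$ near~$N$, where $g = f + \kappa h$.
Every outer arc lies in~$N$ and has both endpoints in the compact set $K = N \cap \{r=R\}$.
Hence lemma~\ref{lemma action} yields
\begin{align*}
	0 < \int_{\gamma_a} \alpha
	= \mathcal{A}(\gamma_a) + g(\gamma_a(t_+)) - g(\gamma_a(t_-))
	\leq c\,(a-R) + 2 \max_K \abs{g}
\end{align*}
for all $a>R$.
As $c<0$, this fails for large~$a$.
\end{proof}

The main theorem of~\cite{Nicholls} is a special case.
In its statement, $\overline{\lambda}$ is a primitive of~$\omega$ on~$\overline{\Sigma}$ that agrees with~$\lambda$ outside a neighbourhood of the collisions, and $[\beta_0]$ is regarded as a class on~$\overline{\Sigma}$.

\begin{corollary}[theorem~5.3 in~\cite{Nicholls}] \label{cor Nicholls}
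Given $c \in [-\sqrt{2},0)$ and $\kappa_0 \in \RR$, there is $\mu_0>0$ such that the following holds for all $\mu \in (0,\mu_0]$.
In the planar case, no compatible contact form~$\alpha$ on~$\overline{\Sigma}$ satisfies $[\alpha - \overline{\lambda}] = \kappa [\beta_0]$ with $\kappa \geq \kappa_0$.
In the spatial case, $\Sigma^{\mathrm{sp}}$ has no compatible contact form.
\end{corollary}

\begin{proof}
Take $\mu_0 = 1/5$, whatever $c$ and~$\kappa_0$ are.
For $\mu \leq \mu_0$ we have $c_\mu \leq -1.42 < -\sqrt{2} \leq c$, so theorem~\ref{thm main} applies.
\end{proof}

\begin{remark}
For $c \geq 0$, formula~\eqref{eq integrand} shows that $\lambda$ itself is a compatible contact form on~$\Sigma^{\mathrm{sp}}$.
So the assumption $c<0$ in theorem~\ref{thm main} cannot be relaxed.
\end{remark}

\begin{remark}
We assumed nothing about the growth of~$\alpha$ at infinity, but we did use that $\alpha$ is defined on the whole noncompact level.
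The periodic orbits of~\cite{Nicholls} carry information beyond corollary~\ref{cor Nicholls}, since they locate an obstruction in a compact set that does not depend on~$\alpha$.
Our argument does not produce such orbits.
\end{remark}

\end{document}
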